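\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\def\Z{\mathbb Z}\def\C{\mathbb C}\def\A{\mathbb A}\def\Gm{\mathbb G_m}
\def\X{\mathcal X_G}\def\D{\mathcal D}\def\cC{\mathcal C}\def\cO{\mathcal O}
\def\cP{\mathcal P}\def\fC{\mathfrak C}\def\la{\lambda}\def\vp{\varpi}
\def\tW{\widetilde W}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\Gr}{Gr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\newtheorem{ex}{Example}

\title[Limits of $G$-bundles on a degenerating curve]{Existence and uniqueness of limits in a degeneration\\ of the moduli of $G$-bundles on a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Solis completed the stack of $G$-bundles on a degenerating curve by adding bundles on twisted chains, so that every family has a limit after some base change. We refine his stack and describe all the limits. For every split reductive group, every family of nodal curves and every valuation ring, a limit is the same thing as an extension of the bundle across the generic points of the closed fiber. The associated degeneration of the affine Grassmannian is ind-proper. For simple, simply connected groups, no base change is needed over a discrete valuation ring with algebraically closed residue field, in any characteristic. For perfect residue fields the optimal degree is $1,2,4,6,12$ or $60$, depending on the group.
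\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This paper determines the limits of a family of principal $G$-bundles when the underlying curve acquires nodes. We turn the completeness theorem of Solis \cite{So}, which gives existence after a base change, into an existence and uniqueness theorem with no base change.

The subject begins with Gieseker \cite{Gie}, who degenerated rank two bundles by inserting chains of projective lines at the node. Nagaraj and Seshadri \cite{NS} and Kausz \cite{Ka} treated higher rank. Martens and Thaddeus \cite{MT} used equivariant bundles on chains, indexed by a fan, to compactify reductive groups. For $G$ simple and simply connected, and a curve over $\C[[s]]$ with one node, Solis defined a stack of $G$-bundles on twisted chains. He proved that each of its $\C((s))$-points extends after some finite extension of $\C((s))$.

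Since then Balaji \cite{Ba} has constructed a flat degeneration with a proper semistable moduli space, for an irreducible complex curve with one node. A proper moduli space of $SL_N$-bundles on twisted curves is announced in \cite{HHIS}. For $\Gm$ there is the valuative criterion of Molcho and Wise \cite{MW} for the logarithmic Picard group. Control of the base change is the theme of \cite{BV,BIS}. In particular, Bejleri, Inchiostro and Satriano show that a $G$-torsor over a discretely valued field extends to a root stack of some order depending on $G$, if the residue characteristic does not divide the order of the Weyl group.

Here is our setting. Let $G$ be a split connected reductive group over $\Z$. Let $C_S$ be a projective family of connected nodal curves over any scheme $S$. We define an algebraic stack $\X=\X(C_S)$, flat over $S$, which agrees with the stack $\mathcal M_G$ of $G$-bundles where the curve is smooth. \'Etale locally on $S$ it parametrizes $G$-bundles on twisted modifications of $C_S$, with chains of length at most the rank of $G$. It depends on a fan $\Sigma$. The choice in \cite{So} corresponds to the cone over the Weyl alcove. In the three theorems below we subdivide this cone until $\Sigma$ is \emph{regular}, which is always possible.

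\begin{thm}\label{main}
Let $R$ be a valuation ring over $S$ with fraction field $K$. Let $O$ be the semilocal ring of $C_R$ at the generic points of the closed fiber, and put $O_K=O\otimes_RK$. Then restriction is an equivalence
\begin{equation}\label{res}
\X(R)\longrightarrow \X(K)\times_{BG(O_K)}BG(O).
\end{equation}
In particular, every $K$-point extends after a finite extension of $K$.
\end{thm}

So the nodes contribute neither an obstruction nor a choice. The geometric form of this is a properness statement. Let $Z\subset C_S$ be a relatively ample effective Cartier divisor, flat over $S$, which contains the nodes. Fix a $G$-bundle $P_U$ on $U=C_S-Z$. Let $\Gr$ parametrize objects of $\X$ together with an isomorphism to $P_U$ over $U$. For smooth curves and trivial $P_U$ this is a Beilinson--Drinfeld affine Grassmannian.

\begin{thm}\label{proper}
If $S$ is Noetherian, then $\Gr$ is a filtered union of closed subfunctors which are proper algebraic spaces over $S$.
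\end{thm}

For the groups of \cite{So} we can then say exactly how much base change is required. Define $d_G$ by
\[
\begin{array}{c|c|c|c|c|c|c}
G& SL_n,\ Sp_{2n}& G_2,\ Spin_n\ (7\le n\le 10)& Spin_n\ (n\ge 11)&F_4,\ E_6&E_7&E_8\\ \hline
d_G&1&2&4&6&12&60
\end{array}
\]

\begin{thm}\label{degree}
Let $G$ be simple and simply connected. Let $R$ be a discrete valuation ring over $S$ with fraction field $K$ and residue field $\kappa$, and let $\xi\in\X(K)$.
\begin{enumerate}
\item If $\kappa$ is algebraically closed, then $\xi$ extends over $R$.
\item If $\kappa$ is perfect, or if $d_G$ is invertible in $\kappa$, then $\xi$ extends over every discrete valuation ring dominating $R$ with ramification index divisible by $d_G$.
\item There is an example, with $R$ complete and $\kappa$ of characteristic $0$, in which every finite extension of $K$ over which $\xi$ extends has degree divisible by $d_G$.
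\end{enumerate}
\end{thm}

We impose no stability condition. For imperfect $\kappa$ of characteristic dividing $d_G$ we claim only that some finite extension works.

The idea is as follows. Once the bundle is extended across the generic points of the closed fiber, its behavior at a node is measured by a lattice vector in the cone over the alcove. The coordinates of this vector in the fan are the thicknesses of the nodes of the chain which has to be inserted. They are integers when the fan is regular. The use of cyclic covers of a node, and the description of automorphisms by two opposite parahorics, come from \cite{So}. The use of fans follows \cite{MT}. The upper bound in Theorem \ref{degree} uses the fixed point method of Bruhat and Tits \cite{BT}, and the lower bound adapts an argument of Reichstein and Youssin \cite{RY}.

Section 2 fixes notation. Section 3 studies bundles near one node. Section 4 defines $\X$ and proves Theorems \ref{main} and \ref{proper}. Section 5 proves Theorem \ref{degree}.

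\section{Conventions and notation}

\subsection{Groups and fans}
Let $T\subset G$ be a split maximal torus, $Y=\hom(\Gm,T)$, and $W$ the Weyl group. Put $\hat T=\Gm\times T$ and $N=\Z\oplus Y$. The group $\tW=Y\rtimes W$ acts on $N$ by $(k,\la)\mapsto(k,w\la+k\nu)$. For a root $\alpha$ and $m\in\Z$, the \emph{affine root} $\beta=(m,\alpha)$ is the function $mk+\alpha(\la)$. Let
\[
N^+=\{k>0\}\cup\{0\}\subset N_{\mathbb R},\qquad
\fC=\{(k,\la)\in N^+ : 0\le\alpha(\la)\le k\text{ for all }\alpha>0\}.
\]
Every $\tW$-orbit in $N^+$ meets $\fC$, and no affine root changes sign on $\fC$.

By a \emph{fan} we mean a simplicial fan with support $N^+$, with a nonzero lattice vector (the generator) chosen on each ray, such that:
\begin{itemize}
\item[(F1)] the cones and generators are invariant under $\tW$ and under $(k,\la)\mapsto(k,-\la)$, and there are finitely many $\tW$-orbits of cones;
\item[(F2)] $\fC$ is a union of cones;
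\item[(F3)] the generators of a cone lie in distinct $\tW$-orbits, and the set of these orbits determines the cone up to $\tW$.
\end{itemize}
Let $I$ be the set of orbits of generators, together with one extra index $*$, and fix a total order on $I$. Let $k_i$ be the first coordinate of the vectors in the orbit $i$, and put $k_*=1$. We write $\Sigma$ both for the fan and for the collection of subsets of $I-\{*\}$ which come from cones.

Representatives $v_i=(k_i,\la_i)\in\fC$ of the orbits, with $v_*=(1,0)$, are \emph{adapted} to $\sigma\in\Sigma$ if the $v_i$ with $i\in\sigma$ generate a cone of the fan. Let $e(\Sigma)$ be the least common denominator of the coordinates of lattice vectors with respect to the generators of the maximal cones. The fan is \emph{regular} if $e(\Sigma)=1$.

\begin{ex}\label{exfan}
Let $G$ be simple and simply connected, with alcove vertices $\eta_0=0,\eta_1,\dots,\eta_r$. Let $k_G$ be the least positive integer with all $k_G\eta_i\in Y$. The translates of $\fC$, with generators $(k_G,k_G\eta_i)$, form a fan with $e(\Sigma)=k_G$. This corresponds to the choice in \cite{So}.
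\end{ex}

\begin{ex}
Regular fans exist for every $G$. Cut $Y_{\mathbb R}$ along the hyperplanes on which a root, or a member of a fixed basis of the characters of $G$, is an integer. Subdivide barycentrically and take cones. Each cone now injects into the quotient by the symmetries in (F1), so the usual resolution by star subdivisions \cite{KKMS} can be carried out one orbit at a time. Two more barycentric subdivisions preserve regularity and give (F3) \cite[III.1]{Br}. The vector $(1,0)$ is a generator of this fan.
\end{ex}

For a finite family of vectors $v_i=(k_i,\la_i)\in N$, $i\in\sigma$, with $k_i>0$, put
\[
\textstyle H_\sigma=\{h\in\Gm^\sigma:\prod h_i^{k_i}=1\},\qquad \la(h)=\prod\la_i(h_i),\qquad L_\sigma=Z_G(\la(H_\sigma)).
\]
The group $L_\sigma$ is smooth, with split reductive identity component. Since $H_\sigma$ has character group $\Z^\sigma/\Z(k_i)$, its roots are the $\alpha$ for which some $(m,\alpha)$ vanishes on all the $v_i$. By the Bruhat decomposition, its points over a field are generated by $T$, these root groups, and representatives in $G(\Z)$ of the images in $W$ of the elements of $\tW$ fixing all the $v_i$.

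For a single vector $v=(l,\mu)$ this group is $L_v=Z_G(\mu|_{\mu_l})$. If $v$ lies in the relative interior of a cone $\tau$, then $L_v$ and $L_\tau$ have the same generators, by (F2) and (F3).

\subsection{Bundles}
We abbreviate discrete valuation ring to DVR, and $\vp$ denotes a uniformizer. Twisted curves are those of \cite{AOV}. The smooth locus of a family of curves is $C^{sm}$. We use three standard facts.
\begin{itemize}
\item On a normal Noetherian scheme or stack, an isomorphism of $G$-bundles defined outside codimension two extends.
\item (Purity \cite[Th.~6.13]{CTS}.) On a regular scheme of dimension two, a $G$-bundle defined outside codimension two extends.
\item (Formal gluing \cite{MB}.) Let $X'\to X$ be a flat affine map of Noetherian stacks which is an isomorphism over a closed substack $X_0$. Then $G$-bundles on $X$ are equivalent to bundles on $X'$ and on $X-X_0$, identified over $X'-X_0$.
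\end{itemize}

\begin{lemma}\label{cyclic}
Let $R$ be a strictly henselian DVR. Let $\tilde A$ be $R[[u_1]]$ or $\hat R[[u_1,u_2]]/(u_1u_2-\vp)$, where $\mu_l$ acts on $u_1,u_2$ with weights $1,-1$. Every equivariant $G$-bundle on the punctured spectrum of $\tilde A$ is induced by $\mu|_{\mu_l}$ for some $\mu\in Y$.
\end{lemma}
\begin{proof}
By purity the bundle and its equivariant structure extend over the closed point. The fiber there gives a map $\mu_l\to G_\kappa$, with $\kappa$ separably closed.

This map lies in a maximal torus. Indeed, the \'etale part of $\mu_l$ is central in its connected centralizer $G_1$. The connected part of $\mu_l$ lies in $G_1$, and is central in its own connected centralizer in $G_1$. Both centralizers are reductive. So the connected part lies in a maximal torus of $G_1$, and this torus contains the \'etale part too. After conjugation the map is therefore $\mu|_{\mu_l}$.

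The scheme of isomorphisms with the bundle induced by $\mu$ is smooth, and $\mu_l$ is linearly reductive. Hence the invariant section at the closed point lifts over the fixed locus by Hensel's lemma, and then lifts order by order in the $u_j$.
\end{proof}

\section{Bundles on twisted chains}

\subsection{The standard bundle}
Let $H=H_I$; it is a split torus because $k_*=1$. It acts on $\A^{2I}$ by $(x_i,y_i)\mapsto(h_ix_i,h_i^{-1}y_i)$. Put $t_i=x_iy_i$, $x=\prod x_i^{k_i}$, $y=\prod y_i^{k_i}$ and $t^k=\prod t_i^{k_i}$. The ring of invariants is $A_I=\Z[t_i,x,y]/(xy-t^k)$. Define
\[
\Omega_j=\{x_i\ne0\text{ for }i<j,\ \ y_i\neq0\text{ for }i>j\},\qquad
\Omega=\textstyle\bigcup_j\Omega_j,\qquad \D=[\Omega/H].
\]
The complement of $\Omega$ is the union of the loci $x_i=y_j=0$ with $i<j$, so it has codimension two. Normalizing the invertible coordinates to $1$ gives
\[
[\Omega_j/H]=\bigl[\Spec\bigl(\Z[t_i][u_1,u_2]/(u_1u_2-t_j)\bigr)/\mu_{k_j}\bigr].
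\]
The coarse spaces of these charts glue to Gieseker's modification with parameters $t_j^{k_j}$. So $\pi\colon\D\to\Spec A_I$ is proper, and is an isomorphism away from $x=y=0$. Over a point $t$ with zero set $\sigma\neq\emptyset$, it replaces the node by a chain of $|\sigma|-1$ lines whose nodes have stabilizers $\mu_{k_i}$, $i\in\sigma$. Let $\A_\Sigma\subset\A^I$ be the open set where the zero set of $t$ belongs to $\Sigma$.

Choose representatives $v_i\in\fC$. The map $\la\colon H\to T$ defines the \emph{standard bundle} $E$ on $\D$. Its sections are the maps $f$ to $G$ with $f(hz)=\la(h)f(z)$. A character $\chi$ of $T$ gives in the same way a line bundle $\mathcal L_\chi$. On $\{x\ne0\}$ and $\{y\neq0\}$ we have the frames
\[
\textstyle e_x=\prod\la_i(x_i),\qquad e_y=\prod\la_i(y_i)^{-1},\qquad\text{with }e_x=e_y\la(t).
\]
A second copy of $H$ acts on $\D$ by $y_i\mapsto h_iy_i$. It scales $t$ and fixes $x$ and $y$. We have $h^*E=E$, $h^*e_x=e_x$ and $h^*e_y=\la(h)^{-1}e_y$.

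Suppose $\sigma\neq\emptyset$ and the $t_i$ with $i\notin\sigma$ are invertible. Then we may normalize $x_i=1$, $y_i=t_i$ for $i\notin\sigma$. This replaces $I$ by $\sigma$ and $H$ by $H_\sigma$, and gives
\begin{equation}\label{gauge}
y=c(t)\prod_{i\in\sigma}y_i^{k_i},\qquad e_y=b(t)^{-1}e^\sigma_y,\qquad\text{where }\ e^\sigma_y=\prod_{i\in\sigma}\la_i(y_i)^{-1},\quad (c(t),b(t))=\prod_{i\notin\sigma}v_i(t_i)\in\hat T.
\end{equation}
On this locus $L_\sigma$ acts on $E$ by constant automorphisms. By (F3), all representatives adapted to $\sigma$ give isomorphic bundles on it. Over a local base we always use representatives adapted to the zero set of $t$ at the closed point.

\subsection{Rigidity and automorphisms}
For an $A_I$-algebra $A$, let $\D_A$ be the base change of $\D$.

\begin{lemma}\label{H1}
If $\mathcal F$ is a globally generated quasi-coherent sheaf on $\D_A$, then $H^1(\D_A,\ad E\otimes\mathcal F)=0$.
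\end{lemma}
\begin{proof}
Number $I$ consecutively. Since $(\bigcup_{i\le j}\Omega_i)\cap\Omega_{j+1}=\Omega_j\cap\Omega_{j+1}$, cohomology is computed by the $H$-invariants of the two-term complex
\[
\textstyle\bigoplus_j\Gamma(\Omega_j,-)\to\bigoplus_j\Gamma(\Omega_j\cap\Omega_{j+1},-).
\]
Surjectivity passes to base changes, sums and quotients. So it suffices to treat $\mathcal L_\alpha$ on $\D$, with $\alpha$ a root or $0$.

The complex is graded by the Laurent monomials $\prod x_i^{p_i}y_i^{q_i}$ with $p_i-q_i=\beta(v_i)$ for some $\beta=(m,\alpha)$. Fix one. Let $a=\max\{i:p_i<0\}$ and $b=\min\{i:q_i<0\}$, taken to be $-\infty$ and $+\infty$ when the sets are empty. The monomial is regular on $\Omega_j$ for $a<j<b$, and on $\Omega_j\cap\Omega_{j+1}$ for $a\le j<b$. Thus the differential is onto unless $a<b$ and both are finite. In that case $\beta(v_a)<0<\beta(v_b)$, which is impossible because $v_a,v_b\in\fC$.
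\end{proof}

\begin{lemma}\label{rigid}
Let $A$ be Noetherian and complete for an ideal $J$, and let $P$ be a $G$-bundle on $\D_A$. Every isomorphism $P\cong E$ over $\D_{A/J}$ lifts to $\D_A$. If $A/J$ is a field, so does every isomorphism over $(\D_{A/J})_{red}$.
\end{lemma}
\begin{proof}
The obstructions lie in $H^1(\ad E\otimes J^n\cO/J^{n+1}\cO)=0$. The formal isomorphism is algebraic by Grothendieck's existence theorem \cite{Ol}. If $A/J$ is a field, the charts show that the nilradical of $\D_{A/J}$ is supported at the two ends of the chain, so it contributes no $H^1$.
\end{proof}

Given a ring $B$ and $t\in\A_\Sigma(B)$, write $(\D_t,E_t)$ for the pullback of $(\D,E)$ to $B[[x,y]]/(xy-t^k)$.

Let $K$ be an Artinian local ring. Let $t\in\A_\Sigma(K)$ have $t_i=0$ for $i\in\sigma\ne\emptyset$ and $t_i$ invertible otherwise, and use the normalization \eqref{gauge}. Let $\cP^+(K)$ be the group of $g\in G(K((x)))$ for which $e_xge_x^{-1}$ lies in $G(K[[x]]\otimes_{K[x]}K[x_i:i\in\sigma])$. Setting all $x_i=0$ gives a homomorphism $\epsilon^+\colon\cP^+(K)\to L_\sigma(K)$, which is split by $\ell\mapsto e_x^{-1}\ell e_x$. Define $\cP^-(K)\subset G(K((y)))$ and $\epsilon^-$ in the same way, using $e^\sigma_y$.

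\begin{lemma}\label{aut}
Restriction to the two punctured branches, in the frames $e_x$ and $e_y^\sigma$, identifies $\mathrm{Aut}(E_t)$ with $\{(g_1,g_2)\in\cP^+(K)\times\cP^-(K):\epsilon^+(g_1)=\epsilon^-(g_2)\}$.
\end{lemma}
\begin{proof}
Rescale $y$ so that $c(t)=1$, and let all indices run over $\sigma$. By Lemma \ref{rigid}, an automorphism lifts to $\D_A$ for $A=K[[t_i,x,y]]/(xy-t^k)$. Functions on $\Omega_K$ extend to $\A^{2\sigma}_K$, and this remains true after the flat base change to $A$. Reducing modulo the $t_i$, we see that the automorphism is given by an $H_\sigma$-equivariant element $\gamma\in G(K[[x_i,y_i]]/(x_iy_i))$ whose restrictions to $\{y_i=0\}$ and $\{x_i=0\}$ are $e_xg_1e_x^{-1}$ and $e_y^\sigma g_2(e_y^\sigma)^{-1}$. Hence $g_1\in\cP^+$, $g_2\in\cP^-$, and $\epsilon^+(g_1)=\gamma(0)=\epsilon^-(g_2)$.

Suppose $g_1=g_2=1$ but $\gamma\neq1$. The term of lowest order of $\gamma$ is a combination of monomials as in Lemma \ref{H1}, not divisible by any $x_iy_i$. The numbers $\beta(v_i)$ have a common sign, so each monomial involves only the $x_i$ or only the $y_i$. This contradicts $g_1=g_2=1$.

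Finally, a pair $(g_1,g_2)$ with common image $\ell$ comes from $\gamma=(e_xg_1e_x^{-1})\,\ell^{-1}\,(e_y^\sigma g_2(e_y^\sigma)^{-1})$.
\end{proof}

\subsection{A node which is smoothed}
Let $R$ be a strictly henselian DVR with residue field $\kappa$, and let $s\in R$ have valuation $0<l<\infty$. Let $D^*$ be the punctured spectrum of $A=R[[x,y]]/(xy-s)$. We consider $t\in\A_\Sigma(R)$ with $t^k=s$.

\begin{prop}\label{smoothed}
\begin{enumerate}
\item If $E_t\cong E_{t'}$ over $D^*$, then $t'/t\in H(R)$.
\item Every automorphism of $E_t$ over $D^*$ extends to $\D_t$.
\item Every $G$-bundle on $D^*$ is isomorphic to some $E_t$ after any extension of strictly henselian DVRs with ramification index divisible by $e(\Sigma)$.
\end{enumerate}
\end{prop}
\begin{proof}
We have $A=\tilde A^{\mu_l}$, where $\tilde A=\hat R[[u_1,u_2]]/(u_1u_2-\vp)$, $x=u_1^l$ and $y=s\vp^{-l}u_2^l$. For $v=(l,\mu)\in N$, let $E[v]$ be the bundle on $D^*$ induced by $\mu|_{\mu_l}$. It depends only on the orbit $\tW v$. Put $m_i=\ord t_i$. The substitution
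\[
x_i=u_1^{m_i},\qquad y_i=t_i\vp^{-m_i}u_2^{m_i}
\]
is equivariant for the map $\mu_l\to H$, $\zeta\mapsto(\zeta^{m_i})$. It identifies $E_t|_{D^*}$ with $E[v]$ for $v=\sum m_iv_i$.

(1) An isomorphism $E[v]\cong E[v']$ is an equivariant element $\gamma\in G(\tilde A)$. Its value $\gamma(0)\in G(\kappa)$ conjugates $\mu|_{\mu_l}$ to $\mu'|_{\mu_l}$. Conjugate maps into $T$ are conjugate under $W$, so $v'\in\tW v$. The coordinates $m_i$ depend only on the orbit, so $m_i=m_i'$.

(2) Let $\tau=\{i:m_i>0\}$. Now $\gamma(0)\in L_v(\kappa)$, and the list of generators in Section 2.1 shows that it lifts to $L_\tau(R)$. This group acts on $E_t$, so we may assume $\gamma(0)=1$. Then $\gamma$ lies in the big cell. It is therefore a product of an element of $T(A)$ and of root elements $\exp_\alpha(f_\alpha)$, where $f_\alpha\in\tilde A$ has weight $\alpha(\mu)$ modulo $l$.

Such an $f_\alpha$ is an $A$-linear combination of monomials $u_1^{\beta(v)}$ with $\beta(v)\ge0$ and $u_2^{-\beta(v)}$ with $\beta(v)\le0$, where $\beta=(m,\alpha)$. If $\beta(v)\geq0$, then $\beta(v_i)\ge0$ for all $i\in\tau$. So $u_1^{\beta(v)}$ extends to the regular section $\prod_{i\in\tau}x_i^{\beta(v_i)}$ of $\mathcal L_\alpha$. The same argument applies to $u_2$. Thus every factor of $\gamma$ extends.

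(3) By Lemma \ref{cyclic} the bundle is $E[v]$, and we may take $v\in\fC$. It is glued from trivial bundles on $\{x\ne0\}$ and $\{y\ne0\}$ by $\mu(\vp)$, so a base change multiplies $v$ by the ramification index. After the base change, $v=\sum m_iv_i$ for the generators of a cone and integers $m_i\ge0$. Put $t_i=\vp^{m_i}$ for $i\ne*$, and $t_*=s\vp^{-l}$.
\end{proof}

\subsection{A node which persists}
Let $R$ be a DVR with fraction field $K$. We need one fact about the groups $\cP^\pm$.

Regularity along $x_i=0$ says that $g$ fixes the point defined by $\la_i/k_i$ in the extended building of $G(K((x)))$. These points lie in one closed alcove of the standard apartment. So $\cP^+(K)$ contains an Iwahori subgroup $\mathcal B(K)$, and $G(K((x)))/\cP^+(K)$ is a union of Bruhat cells, which are affine spaces defined over the prime field \cite{BT}. For $K'/K$ finite Galois, a Galois invariant coset therefore has a representative in $G(K((x)))$. Moreover $G(K((x)))=G(R((x)))\,\mathcal B(K)$, by induction on length, because $SL_2(R)$ is transitive on $\mathbb P^1(K)$. Hence
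\begin{equation}\label{iwasawa}
\text{every Galois invariant coset in }G(K'((x)))/\cP^+(K')\text{ meets }G(R((x))).
\end{equation}
The same holds for $\cP^-$.

\begin{prop}\label{persist}
Let $t^0\in\A_\Sigma(K)$ have zero set $\sigma\ne\emptyset$. Let $P$ be a $G$-bundle on $\D_{t^0}$ which becomes isomorphic to $E$ over a finite Galois extension $K'$, and let $f_x,f_y$ be frames of $P$ over $K((x))$ and $K((y))$. Make any base change with ramification index divisible by $e(\Sigma)$. Then, after changing the frames by elements of $G(R((x)))$ and $G(R((y)))$, there is $h\in H(K)$ such that
\[
t=ht^0\in\A_\Sigma(R)\qquad\text{and}\qquad (P,f_x,f_y)\cong h^*(E_t,e_x,e_y).
\]
\end{prop}
\begin{proof}
Use \eqref{gauge}, and put $c=c(t^0)$ and $L=L_\sigma$. An isomorphism $\psi\colon P\to E$ over $K'$ takes the frames to $(e_xg_1^{-1},e^\sigma_yg_2^{-1})$ for some loops $g_1,g_2$. By Lemma \ref{aut}, the cosets $g_1\cP^+$ and $g_2\cP^-$ do not depend on $\psi$, so they are Galois invariant. By \eqref{iwasawa} we can change the frames so that $g_1\in\cP^+$ and $g_2\in\cP^-$. Lemma \ref{aut} then gives exactly one $\psi$ for which the frames take the form
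\[
(e_x,\ g^{-1}e^\sigma_y),\qquad g\in L(K').
\]
By uniqueness, $\psi$ and $g$ are defined over $K$.

Conjugation by $\la$ defines an action $\theta$ of $\Gm=\Gm^\sigma/H_\sigma$ on $L$. Let $\hat L=\Gm\ltimes L$, with $z^{-1}\ell z=\theta_z(\ell)$. Its maximal torus is $\hat T$, and its roots are the affine roots vanishing on the $v_i$, $i\in\sigma$. Take $\ell_1,\ell_2\in L(R)$. Changing the frames by the loops $\theta_{1/x}(\ell_1)$ and $\theta_y(\ell_2)^{-1}$ turns them into $(\ell_1e_x,\ g^{-1}\theta_c(\ell_2)^{-1}e^\sigma_y)$. After applying the automorphism $\ell_1^{-1}$, the element $cg\in\hat L(K)$ has become $\ell_2(cg)\ell_1$.

We have $L(K)=L^\circ(K)L(\Z)$. By the Cartan decomposition of $\hat L^\circ(K)$, we may therefore assume that $a=(c,g)$ lies in $\hat T(K)$, and that $\ord a\in N$ is dominant for the roots of $\hat L$ which are nonnegative on $\fC$.

For $M\gg0$ the vector $\ord a+M\sum_{i\in\sigma}v_i$ lies in $\fC$, and the smallest cone containing it has the cone of $\sigma$ as a face. Call this cone $\tau$. Choose the $v_i$ with $i\notin\sigma$ so that they include its other generators. Then $\ord a=\sum_{i\in\tau}m_iv_i$ with $m_i>0$ for $i\in\tau-\sigma$. After the base change all $m_i$ are integers. Changing $f_y$ by an element of $T(R)$, we obtain
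\[
a=v_*(c_0)\prod_{i\in\tau}v_i(\vp^{m_i}),\qquad c_0\in R^\times.
\]
Put $t_i=0$ on $\sigma$, $t_i=\vp^{m_i}$ on $\tau-\sigma$, $t_*=c_0$, and $t_i=1$ otherwise. Put $h_i=\vp^{m_i}$ on $\sigma$, and $h_i=t_i/t_i^0$ otherwise. The $\Gm$-component of the last display says that $h\in H(K)$. Its $T$-component says that $h^*e_y=g^{-1}e_y^\sigma$.
\end{proof}

\section{Twisted Gieseker bundles}

\subsection{The definition of the stack}
Let $\mathfrak M$ be the stack of connected proper nodal curves. By the deformation theory of nodes, it has a smooth cover by affine schemes $S$, which we call \emph{charts}, of the following kind. There is a smooth map $(s_1,\dots,s_\delta)\colon S\to\A^\delta_\Z$. The singular locus of $C_S\to S$ is a disjoint union of copies of the loci $\{s_j=0\}$. The $j$th copy has a common \'etale neighborhood with the locus $x=y=0$ in $\{xy=s_j\}\subset\A^2_S$.

Over a chart define
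\[
Mdf=S\times_{\A^\delta}[\A_\Sigma/H]^\delta,
\]
using the maps $t\mapsto t^k$. Replacing the neighborhood of each node by the pullback of $\D$ gives a twisted curve $\cC$ over $Mdf$, with a map $\pi\colon\cC\to C$.

A $G$-bundle $P$ on $\cC_B$ is \emph{admissible} if, for every node of every geometric fiber of $C_B$, it is isomorphic to $E$ on the reduced preimage of that node. Let $\X(B)$ be the groupoid of $S$-maps $B\to Mdf$ together with an admissible bundle on $\cC_B$.

\begin{prop}\label{alg}
Over a chart, $\X$ is an algebraic stack with affine diagonal, smooth over $Mdf$. An admissible bundle is isomorphic to $E$ over an \'etale neighborhood in $C_B$ of each node.
\end{prop}
\begin{proof}
The stack of all $G$-bundles on $\cC$ is algebraic and locally of finite type, with affine diagonal \cite[Th.~1.2]{HR}. It is smooth over $Mdf$ because $H^2$ vanishes on twisted curves.

Let $B$ be of finite type over $\Z$, and suppose the defining condition holds at one node. The scheme of isomorphisms $P\cong E$ on the reduced preimage of that node is nonempty, and it is smooth by Lemma \ref{H1}. So it has a point over a finite separable extension. By Lemma \ref{rigid} and Artin approximation, $P\cong E$ over an \'etale neighborhood of the node. Hence the nodes at which the condition fails form a closed set, whose image in $B$ is closed. Thus admissibility is open.
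\end{proof}

It follows that $\X$ is flat over $S$ and smooth over $\Z$, and that the singular curves form a divisor with normal crossings. If $(1,0)$ is a generator of the fan, then $\mathcal M_G(C_S)$ is the open substack where only the corresponding coordinates may vanish.

Call an $S$-scheme \emph{good} if it is locally Noetherian and normal, and the curves over its generic points are smooth.

\begin{prop}\label{normal}
For good $B$, restriction from $\X(B)$ to $G$-bundles on $C_B^{sm}$ is fully faithful. Its image consists of the bundles with the following property. \'Etale locally at each node $xy=s$, they are glued from trivial bundles on $\{x\ne0\}$ and $\{y\ne0\}$ by $\prod\la_i(t_i)$, where the $(k_i,\la_i)$ are the generators of a cone, and the $t_i$ are functions on the base such that $\prod t_i^{k_i}$ generates $(s)$.
\end{prop}
\begin{proof}
Locally on $B$, two modifications are given at each node by points $t,t'\in\A_\Sigma(B)$ with nonzero coordinates. The only possible isomorphism between them is $t'/t$. If the bundles are isomorphic on $C_B^{sm}$, then Proposition \ref{smoothed}(1) shows that $t'/t$ is invertible in codimension one, and hence everywhere.

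The stack $\cC_B$ is normal, and its exceptional points of codimension one lie over points of codimension one of $B$. At these points the isomorphism of bundles extends, by Proposition \ref{smoothed}(2) and faithful flatness. So it extends everywhere, and uniquely.

Bundles in the image have the stated form, by Proposition \ref{alg} and the relation $e_x=e_y\la(t)$. Conversely, a bundle of this form extends by $E$, \'etale locally on $B$. The extensions descend by full faithfulness.
\end{proof}

This description does not involve the order on $I$. It involves the chart only through the ideal $(s)$ and the two open sets $\{x\ne0\}$ and $\{y\ne0\}$, which are the complements of the two branches of the divisor $s=0$. By (F1) it is symmetric in these two sets.

So on the fiber product of two charts over $\mathfrak M$, the two versions of $\X$ have canonically equivalent values on good schemes. Every scheme smooth over either version is good, so the two stacks are canonically isomorphic. The same argument gives the cocycle conditions. Therefore $\X$ descends to $\mathfrak M$, and we define $\X(C_S)$ for an arbitrary family by pullback.

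\subsection{Discrete valuation rings}

\begin{thm}\label{dvr}
Let $\Sigma$ be any fan and $R$ a DVR over $S$. The functor \eqref{res} is fully faithful. Every object of its target lies in its image after any extension of DVRs with ramification index divisible by $e(\Sigma)$.
\end{thm}
\begin{proof}
By purity, an object of the target is a point of $\X(K)$ together with an extension $P^\circ$ of its bundle from $C_K^{sm}$ to $C_R^{sm}$.

\emph{Full faithfulness.} Faithfulness holds because the diagonal is separated. Whether an isomorphism extends can be checked over the strict henselization, so we may work over a chart. Let $\xi,\xi'\in\X(R)$, and let $\phi$ be an isomorphism between their images.

Since $\X$ is smooth over $[\A_\Sigma/H]^\delta$, the point $\xi_K$ deforms to some $\tilde\xi\in\X(K[[\varepsilon]])$ whose generic curve is smooth. Consider the valuation ring
\[
R_2=R+\varepsilon K[[\varepsilon]]=R\times_KK[[\varepsilon]].
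\]
Flat modules, and hence torsors and their sections, can be patched over this fiber product and over its flat base changes \cite[Th.~2.2]{Fe}. Patch $\tilde\xi$ with $\xi$, and also with $\xi'$ by means of $\phi$. This gives two $R_2$-points of $\X$ with the same curve $C_{R_2}$, and an isomorphism of their bundles on $C_{R_2}^{sm}$.

All these data are defined over a normal, finitely generated subring of $R_2$, and its spectrum is good. By Proposition \ref{normal} the isomorphism extends to the two $R_2$-points. Over $K[[\varepsilon]]$ the extension is the identity, by the same proposition. So its restriction to $R$ induces $\phi$.

\emph{Existence.} Full faithfulness supplies descent data along \'etale extensions. So we may assume that the DVRs are strictly henselian, and work over a chart. Consider a node $xy=s$ of the closed fiber.

If $s\ne0$, Proposition \ref{smoothed}(3) identifies $P^\circ$ near the node with some $E_t$, after the base change.

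Suppose $s=0$. Over $R[[x]][1/\vp]$, the $x$-branch of $\cC_K$ is a root stack of $x=0$, of some order $l$. So $P$ and $P^\circ$ together give a $\mu_l$-equivariant bundle on the punctured spectrum of $R[[x^{1/l}]]$. By Lemma \ref{cyclic} it is induced by a cocharacter $\mu$, and then $\mu(x^{1/l})$ is a frame of $P^\circ$ over $R((x))$. In the same way we get a frame over $R((y))$. As $H$ is a split torus, the modification over $K$ is given by some $t^0\in\A_\Sigma(K)$. By Proposition \ref{alg}, the bundle $P$ satisfies the hypothesis of Proposition \ref{persist}. That proposition gives $t\in\A_\Sigma(R)$, an isomorphism $h$ of modifications over $K$, and frames of $P^\circ$ which match $e_x$ and $e_y$.

The points $t$ chosen at the nodes define an $R$-point of $Mdf$. Formal gluing of $P^\circ$ with the bundles $E_t$ gives an admissible bundle on $\cC_R$. Its generic fiber is glued from the same data as $P$, so it is the required extension.
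\end{proof}

\subsection{Properness and the main theorem}
From now on $\Sigma$ is regular. Then Theorem \ref{dvr} says that \eqref{res} is an equivalence for DVRs.

\begin{proof}[Proof of Theorem \ref{proper}]
\emph{Step 1: there are no automorphisms.} Consider an automorphism of a geometric point of $\Gr$, with values in an Artinian local ring. At each node it consists of some $h\in H_\sigma$ and an automorphism of $E$ which fixes $e_x$ and takes $\la(h)^{-1}e_y$ to $e_y$. By Lemma \ref{aut}, $\la(h)=1$ and the automorphism of $E$ is trivial. The $v_i$ with $i\in\sigma$ are part of a basis of $N$, so $h=1$. On $C^{sm}$ the automorphism is trivial because $U$ is dense.

\emph{Step 2: closed subspaces.} Over an affine base, $\cO(U)$ is the union of the finite projective direct summands $H^0(C,\cO(mZ))$, $m\gg0$. So the sections of an affine $U$-scheme of finite type form a union of closed subfunctors which are affine of finite type. This applies to the pullback of $\Gr\to\X$ to any affine scheme smooth over $\X$.

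Let $B$ be an $S$-scheme of finite type with a map to $\Gr$. The map $B\to\X$ is quasi-compact. We can therefore form scheme theoretic images over an atlas of $\X$ and descend them. We obtain a closed subfunctor $X\subset\Gr$ through which $B$ factors, and which is affine of finite type over $\X$. By Step 1 it is an algebraic space. The spaces $X$ exhaust $\Gr$, since $\Gr$ commutes with filtered colimits of rings.

Given a $K$-point of $X$ over a DVR $R$, the bundle $P_U$ specifies an extension over $O$. By Theorem \ref{dvr} and the normality of $U_R$, the point extends uniquely over $R$. So $X$ is proper once we know that it is quasi-compact.

\emph{Step 3: a bound on poles.} We may assume that $S$ is affine and maps to a chart. Choose an embedding $G\subset SL(V)$, and finitely many sections generating $P_U(V)$. For some $m$, at each generic point of $B$, they extend to sections of $P(V)\otimes\pi^*\cO(mZ)$ on $\cC$. Every point of $X$ is a specialization of one of these points along a DVR $R$. By normality the sections extend over $\cC_K\cup C_R^{sm}$.

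Near a node of the closed fiber, $P(V)$ is a sum of line bundles $\mathcal L_\chi$. Choose $n$, depending only on $V$ and $\Sigma$, such that $nk_i\ge|\chi(\la_i)|$ for all $i$ and $\chi$. Then $x^n\chi(e_x)^{\pm1}$ are regular sections of $\mathcal L_\chi^{\pm1}$. Let $f$ be a section of $\mathcal L_\chi$ defined away from the preimage of the closed node. The function $fx^n\chi(e_x)^{-1}$ descends to a punctured neighborhood of the node in $C_R$, and it extends because $C_R$ is Cohen--Macaulay. Hence $x^{2n}f$ is regular, and likewise $y^{2n}f$.

A fixed power of the ideal of $Z$ lies in $(x,y)$. So there is a single $m'$ such that, at every point of $X$, the global sections of $P(V)\otimes\pi^*\cO(m'Z)$ generate it over $U$.

\emph{Step 4: boundedness.} On the normalization of a non-contracted component, the bundle $P(V)$ has trivial determinant and, by Step 3, contains $\pi^*\cO(-m'Z)^{\oplus\dim V}$. Such bundles form a bounded family, being parametrized by Quot schemes of bounded length. On the chains only finitely many bundles occur. The gluing data at the nodes are of finite type, and so is $Mdf$. Thus the bundles $P(V)$ form a bounded family. The map $\mathcal M_G\to\mathcal M_{GL(V)}$ is of finite type because $GL(V)/G$ is affine. So $X$ maps into a quasi-compact open substack of $\X$, and is quasi-compact.
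\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By prime avoidance, $\Spec O$ is the filtered limit of the open sets $U=C_R-Z$, with $Z$ as in Theorem \ref{proper}. A bundle $P_O$ on $\Spec O$ spreads out to a bundle $P_U$ on some such $U$. The fiber of $\X(R)\to BG(O)$ over $P_O$ is $\varinjlim_U\Gr(R)$. The corresponding fiber of $\X(K)\to BG(O_K)$ is $\varinjlim_U\Gr(K)$. Each triple $(C_R,Z,P_U)$ is defined over a Noetherian subring of $R$, so $\Gr(R)=\Gr(K)$ by Theorem \ref{proper}. Hence \eqref{res} is an equivalence.

Torsors under connected reductive groups are trivial over the function field of a curve over an algebraically closed field \cite[8.6]{BS}. So after a finite extension of $K$ the bundle is trivial over $O_K$, and then it extends over $O$.
\end{proof}

\section{The base change}
In this section $G$ is simple and simply connected. Let $k(\eta)$ be the order of a vertex $\eta$ of the alcove in $Y_{\mathbb Q}/Y$. Theorem \ref{main} reduces Theorem \ref{degree} to questions about torsors over discretely valued fields.

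\subsection{The upper bound}

\begin{lemma}\label{building}
Let $O$ be a henselian DVR with fraction field $F$. Let $P$ be a $G$-torsor over $F$ which is trivial over the maximal unramified extension $F^{sh}$.
\begin{enumerate}
\item If all torsors under connected reductive groups over the residue field are trivial, then $P$ is trivial.
\item $P$ extends over every DVR $O'$ dominating $O$ with ramification index $e$ divisible by $d_G$.
\end{enumerate}
\end{lemma}
\begin{proof}
Represent $P$ by a cocycle for a finite unramified Galois extension $F_1/F$, and use it to twist the Galois action on the building of $G(F_1)$. The twisted action has a fixed point \cite{BT}. It preserves types because $G$ is simply connected, so it fixes a vertex. We may therefore assume that the cocycle takes values in the parahoric subgroup of a vertex $\eta$ of the alcove.

If $k(\eta)$ divides $e$, then $\eta$ is conjugate to the origin under $T(F')$, where $F'$ is the fraction field of $O'$. The conjugated cocycle takes values in $G(O'^{sh})$, so $P$ extends over $O'$.

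The cocycle also defines a torsor over the residue field under the reductive quotient $L_\eta$. If this torsor reduces to a proper parabolic, the twisted action stabilizes a larger facet, and so fixes a vertex of another type. If the torsor is trivial, the action fixes an alcove, and we can take $\eta=0$. Together with Hensel's lemma this proves (1).

For (2), torsors under $SL_n$ and $Sp_{2n}$ are trivial. In the other types the tables of root systems show that $k(\eta)$ divides $d_G$, with the following exceptions.
\begin{itemize}
\item $G_2$ has one vertex with $k(\eta)=3$, where $L_\eta=SL_3$. The group $Spin_7$ has one vertex with $k(\eta)=4$, where $L_\eta=SL_4$. In both cases the $L_\eta$-torsor is trivial.
\item $F_4$ and $Spin_9$ each have one vertex with $k(\eta)=4$, where $L_\eta=(SL_4\times SL_2)/\mu_2$ with $\mu_2$ diagonal. An $L_\eta$-torsor gives Brauer equivalent algebras of degrees $4$ and $2$. The first is then not a division algebra. So the torsor reduces to a proper parabolic, and we can change the vertex.
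\item $Spin_{10}$ has vertices with $k(\eta)=4$. But a ten dimensional quadratic form with trivial discriminant and Clifford invariant is isotropic, by a theorem of Pfister (see \cite[4.4.1]{Ti} for all characteristics). So $P$ reduces to a parabolic whose Levi factor has derived group $Spin_8$, and then to $Spin_8$ by Hilbert 90. For $Spin_8$ every $k(\eta)$ divides $2$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{degree}(1) and (2)]
Let $F$ be the fraction field of the henselized local ring of $C_R$ at a generic point of the closed fiber. A torsor extends over a DVR as soon as it extends over the henselization. The curve is smooth at this point, so a base change of $R$ induces an extension of local rings with the same ramification index. By Theorem \ref{main}, Lemma \ref{building} and \cite[8.6]{BS}, it suffices to show that $P$ is trivial over $F^{sh}$.

Let $F^t$ be the maximal tame extension of $F$. A semisimple group over $F^{sh}$ which is quasi-split over $F^t$ is quasi-split \cite[Th.~1.1]{Gi2}, \cite[Th.~4.4]{Pr}. If $\mathrm{Aut}(P)$ is quasi-split, then $P$ reduces to a Borel subgroup and is trivial. So it suffices to show that $P$ is trivial over $F^t$. This is clear if $\kappa$ has characteristic $0$. If $\kappa$ has characteristic $p$, every finite extension of $F^t$ has $p$-power degree.

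Suppose $p\nmid d_G$. By a theorem of Grothendieck \cite[Th.~1.1]{To}, the greatest common divisor of the degrees of the splitting fields of $P$ is divisible only by torsion primes of $G$. These are the primes dividing $d_G$. Hence $P$ is trivial over $F^t$.

Suppose $p\mid d_G$ and $\kappa$ is perfect. Replacing $R$ by its strict henselization, we may assume that $\kappa$ is algebraically closed.

If $K$ has characteristic $0$, then $\mathrm{cd}\,K\le1$, so $\mathrm{cd}\,F^t\le2$. Over fields of characteristic $0$ and cohomological dimension at most $2$, torsors under split simply connected simple groups other than $E_8$ are trivial \cite{BP,Gi1,Ch}. So are $E_8$-torsors split by a cyclic extension of degree $2$, $3$ or $5$ \cite{Gi1}. The Galois group of $F^t$ is a pro-$p$ group, so $P$ is split by a tower of cyclic extensions of degree $p\le5$. Descending the tower shows that $P$ is trivial over $F^t$.

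If $K$ has characteristic $p$, then $\hat F\cong k_1((\vp))$, where $k_1$ is the function field of a curve over $\kappa$. The set $H^1(-,G)$ does not change when a henselian discretely valued field is completed \cite[\S3.5]{GGM}. So we may replace $F$ by the henselization of $k_1(\vp)$. This is a union of function fields of surfaces over $\kappa$, and over such fields all $G$-torsors are trivial \cite[Cor.~1.5]{dJHS}.
\end{proof}

\begin{rmk}
For the fan of Example \ref{exfan}, the same argument and Theorem \ref{dvr} show that the extension in the theorem of \cite{So} can always be taken to be $\C((s^{1/k_G}))$.
\end{rmk}

\subsection{The lower bound}
If a bundle on $C_K$ extends to a point of $\X(R')$, then its fiber along any section of $C_R^{sm}$ extends over $R'$. This is all we use, so the examples apply to any completion by bundles on twisted modifications.

Let $C_n=\Gm/a^{n\Z}$ be the Tate elliptic curve over $\C((a))$. The $n$th power isogeny $\Gm/a^{\Z}\to C_n$ is a $\mu_n$-torsor. Its fiber at the point $1$ is trivial, and its fiber at the point $a$ is the torsor of $n$th roots of $a$.

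\begin{proof}[Proof of Theorem \ref{degree}(3)]
\emph{First suppose that $G$ is not $Spin_n$ with $n\geq 11$.} Put $\kappa=\C((a))((b))$ and $R=\kappa[[\vp]]$, so that $\mathrm{Gal}(\bar K/K)=\hat\Z^3$. Let $q$ be a prime power dividing $d_G$. Then $q$ divides one of the coroot integers of $G$. By \cite[Th.~1.4.1, 1.8.1]{BFM}, there is a homomorphism $\rho$ from $\Z^3$ to the compact form of $G$ whose flat bundle on the three-torus has Chern--Simons invariant of order $q$ in $\mathbb R/\Z$. This invariant is locally constant in $\rho$. Moving the three generators within the closure of the image, we may assume that $\rho$ has finite image, of exponent $n$ say. Then $\rho$ defines a $G$-torsor $Q$ over $K$.

We claim that if $Q$ extends over the valuation ring of a finite extension $K'$, then $q$ divides $[K':K]$. The residue field of $K'$ has the form $\C((a'))((b'))$. By Steinberg's theorem \cite[8.6]{BS} and Lemma \ref{building}(1), it carries no nontrivial $G$-torsor. So $Q_{K'}$ is trivial.

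Let $K''/K'$ be the Galois extension with group $\Gamma=\rho(\mathrm{Gal}(\bar K/K'))$. Triviality gives a $\Gamma$-equivariant map from $\Spec K''$ to the flag variety of $G$. Specialize it along the rank three valuation of $K''$, whose residue field is $\C$. The result is a point fixed by $\Gamma$. So $\Gamma$ lies in a Borel subgroup, and hence in a torus. The flat bundle therefore has Chern--Simons invariant $0$ on a cover of the three-torus of degree $[K':K]$. Pulling back multiplies the invariant by the degree, which proves the claim.

Now take the $\mu_n^3$-torsor on $(C_n)_K$ given by the isogeny, $b^{1/n}$ and $\vp^{1/n}$, and induce it through $\rho$. The fiber at $a$ is $Q$. The fiber at $1$ is trivial, because two commuting elements of a compact simply connected group lie in a torus. Take one such curve for each $q$, and attach these curves at their points $1$ to distinct points of $\mathbb P^1$. Glue the bundles to the trivial bundle on $\mathbb P^1$. This gives the required example.

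\emph{Now let $G=Spin_n$ with $n\ge11$.} Let $\kappa_0$ be the iterated Laurent series field over $\C$ in variables $b,b',c',c_0,\dots,c_j,z_0,\dots,z_j$, and put $c=c_0\cdots c_j$. The form $q_2=\langle b,c,bc,b',c',b'c'\rangle$ is anisotropic by Springer's theorem. So its Clifford invariant $\beta=(b,c)+(b',c')$ has index $4$, by Albert's theorem.

For suitable $j$ there is an anisotropic form $q_1$ of dimension $n-6\ge5$, with determinant $1$ and Clifford invariant $\beta$. In even dimension, add the forms $z_i\langle1,b,c_i,bc_i\rangle$, $1\le i\le j$, to one of
\[
\langle b,c_0,bc_0,b',c',b'c'\rangle,\qquad \langle1,b,c_0,bc_0\rangle\perp z_0\langle1,b',c',b'c'\rangle .
\]
In odd dimension, scale the form of the next even dimension so that it represents $1$, and split off $\langle1\rangle$.

Let $M\subset Spin_n$ be the preimage of $SO_{n-6}\times SO_6$. Since $2\beta=0$, the pair $(q_1,q_2)$ lifts to an $M$-torsor over $\kappa_0$. The center $\mu_4$ of $Spin_6$ is central in $M$. Put $\kappa=\kappa_0((a))$ and $R=\kappa[[\vp]]$. On $(C_4)_K$, twist the constant $M$-torsor by the product of the isogeny with the torsor $\vp^{1/4}$, and induce to $G$. The fibers at $1$ and $a$ have quadratic forms $q_1\perp\vp q_2$ and $q_1\perp a\vp q_2$.

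Suppose that both fibers extend over $R'=\kappa'[[\vp']]$. Write $\vp=u\vp'^e$ with $u\in\kappa'$, put $f=[\kappa':\kappa]$, and assume $4\nmid ef$. If $e$ is odd, the second residue form $uq_2$ must be hyperbolic over $\kappa'$. Then $\kappa'$ splits $\beta$, so $4\mid f$, a contradiction. Thus $e/2$ and $f$ are odd integers.

It follows that $a$ has odd valuation in $\kappa'$, and that $q_1$ and $q_2$ remain anisotropic over the residue field of $\kappa'$. So one of $q_1\perp uq_2$ and $q_1\perp auq_2$ is anisotropic over $\kappa'$. Let $Q$ be the corresponding fiber, and $\mathcal Q$ its extension over $R'$. By anisotropy, the quadratic space of $Q$ has exactly one self-dual lattice. It is $\Lambda_1\oplus\vp'^{-e/2}\Lambda_2$, where $\Lambda_1,\Lambda_2$ are the constant lattices. So $\mathcal Q/\mu_2$ is the torsor of oriented frames of this lattice.

Over the strict henselization, $Q$ is induced from the $\mu_4$-torsor $\{z^4=\vp'^e\}$. The choice $z^2=\vp'^{e/2}$ defines a frame of the lattice, that is, a section of $\mathcal Q/\mu_2$. Its preimage in $\mathcal Q$ must be finite \'etale. But the generic fiber of this preimage is $\{z^2=\vp'^{e/2}\}$, which is ramified because $e/2$ is odd. This contradiction shows that $4$ divides $[K':K]$.
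\end{proof}

\end{document}
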